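\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\erm}{\widehat{f}_n}
\newcommand{\ft}{f^{*}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\sd}{\operatorname{sd}}

\title{On the Variance of Empirical Risk Minimization: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
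Empirical Risk Minimization (ERM) over a convex class can miss the minimax rate. \citet{KPR} showed that, in fixed design with Gaussian noise, its variance is never the reason: the variance has the same order as the minimax risk of a ball around the mean of the estimator. We prove this in about a page, from Bessel's inequality and the Gaussian Poincar\'e inequality, with no covering numbers, no testing bounds and no division into cases. The argument also shows that the variance is at most twice the minimax risk of the whole class, and the factor two is optimal. We then recover the accompanying stability bound for approximate minimizers, and show that the matching lower bound, with probability $0.9$, holds above the parametric scale and can fail below it. Finally, the same method gives Chatterjee's admissibility theorem with the constant $6$.
\end{abstract}

\section{Introduction}

Least squares, or ERM with the squared loss, is the default way to fit a regression model. On large models it may converge more slowly than the best estimator \citep{BM}, and this can happen even when the model is convex and the noise is Gaussian \citep{Cha}. Since the risk is the sum of the variance and the squared bias, one would like to know which of the two is responsible.

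The main theorem of \citet[Theorem 1]{KPR} answers this question in fixed design. Consider the part of the class that lies within two standard deviations of the mean of ERM. The theorem says that the minimax risk of this set equals the variance of ERM, up to absolute constants, and that it also controls the position of every approximate minimizer of the empirical loss. The original proof compares the variance and the minimax risk by relating each of them to metric entropy. Here we compare them directly. Our contributions are as follows:
\begin{enumerate}
\item We give a short, self-contained proof of the local characterization of the variance, with explicit constants. For the global comparison it gives the best possible constant.
\item We deduce the stability part of the theorem. Its original formulation is two-sided, although only the upper bound is argued there. We prove both sides, with one exception: the lower bound with probability $0.9$ when the local minimax risk is $O(1/n)$. That clause is false in general, and we give a counterexample.
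\item As a by-product, we obtain the admissibility theorem of \citet{Cha} with the constant $6$.
\end{enumerate}
The random design theorems of \citet{KPR} are separate results, which we do not treat.

\subsection*{Conclusions}
If an estimator has small risk, then its mean, viewed as a function of the truth, is close to the identity and has a small derivative. By the Poincar\'e inequality, such a function is nearly constant on the typical outputs of ERM. A map can be both nearly constant and nearly the identity on these outputs only if their variance is small.

\subsection{Prior Work}

\paragraph{Variance of ERM} The closest work is \citet{KPR}, whose proof uses the description of the minimax rate by local entropy due to \citet{Ney}. The worst-case variance bound is proved again by \citet[Lemma 5.3]{PZ}, who present their proof as a minor modification of earlier ideas. We know of no other proof of the local statement.

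\paragraph{Lower bounds on the Bayes risk} Bounding minimax and Bayes risks through the Cram\'er--Rao inequality for biased estimators is a classical method; see \citet{HL} and \citet{BE}. The inequality that we extract from it, Lemma~\ref{L:main}(b), is also known. It is a special case of \citet[Corollary 1.3]{KO}, where it is deduced from a strong data processing inequality for the heat flow; see also \citet{CCSW} and \citet{LZ}. We claim no novelty for that inequality, but we prove it from scratch in a few lines. What is new here, as far as we know, is its application to the variance of ERM and the localization in \S\ref{ss:var}.

\paragraph{Admissibility} The idea of using a localized law of the least squares estimator as a prior comes from the proof of \citet[Theorem 1.4]{Cha}. That proof was shortened by \citet{CGZ}, who obtained the constant $1.65\cdot10^5$. \citet{KPR} introduced the use of a fixed point to find a target with small bias, and report a constant of $10^2$. We use both ideas.

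\subsection*{Organization}
The model and the results are stated in \S\ref{S:MR} and compared with the original theorem and its proof in \S\ref{S:D}. The idea is sketched in \S\ref{S:SP}, and \S\ref{S:P} contains the entire proof of the main theorem. The counterexample and the admissibility theorem, on which that proof does not depend, are proved in \S\ref{S:L}.

\section{Main Results}\label{S:MR}

\subsection{Preliminaries}

Fix design points $x_1,\dots,x_n$ and identify each function with the vector of its values at these points. A function class is then a set $\cF\subset\R^n$, and the empirical $L_2$ norm is $\|\cdot\|_n=|\cdot|/\sqrt n$, where $|\cdot|$ is the Euclidean norm. We observe $Y=\ft+\xi$, where $\ft\in\cF$ is unknown.

\begin{assumption}\label{A:convex}
The set $\cF$ is nonempty, closed and convex.
\end{assumption}
\begin{assumption}\label{A:normal}
The coordinates of $\xi$ are independent standard Gaussians.
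\end{assumption}

Let $P$ be the nearest point map onto $\cF$. The ERM and its variance are
\[
\erm:=P(Y),\qquad V(\erm):=\E\|\erm-\E\erm\|_n^2,
\]
and for $\delta\ge0$ the set of $\delta$-approximate minimizers is
\[
\cO_\delta:=\{f\in\cF:\ \|Y-f\|_n^2\le\|Y-\erm\|_n^2+\delta\}.
\]
An estimator is a measurable map $\psi:\R^n\to\R^n$. Its unnormalized risk at $u\in\R^n$, and the minimax risk of a set $\cH\subset\R^n$, are
\[
R_\psi(u):=\E|\psi(u+\xi)-u|^2,\qquad \cM(\cH):=\frac1n\,\inf_\psi\,\sup_{u\in\cH}R_\psi(u).
\]

\paragraph{Notation} For a random vector or scalar $X$, we write $\|X\|_{L^2}=(\E|X|^2)^{1/2}$ and $\sd(X)=\|X-\E X\|_{L^2}$. Thus $\sd$ obeys the triangle inequality, and $\sd(X)\le\|X\|_{L^2}$. The Jacobian matrix of a map $\Phi$ is $D\Phi$, and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. The symbols $\lesssim$ and $\asymp$ hide absolute constants.

\subsection{Fixed design setting}

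For a given $\ft\in\cF$, put
\[
\cH_*:=\Big\{f\in\cF:\ \|f-\E\erm\|_n\le2\sqrt{V(\erm)}\Big\},\qquad
\cM_*:=\cM(\cH_*),\qquad
S_\delta:=\sup_{f\in\cO_\delta}\|f-\E\erm\|_n^2 .
\]
The following is the theorem of Kur, Putterman and Rakhlin, with explicit constants.

\begin{theorem}\label{T:main}
Let Assumptions \ref{A:convex}--\ref{A:normal} hold, and let $\ft\in\cF$. Then
\begin{equation}\label{Eq:var}
\tfrac14\,\cM_*\le V(\erm)\le20\,\cM_*\qquad\text{and}\qquad V(\erm)\le2\,\cM(\cF).
\end{equation}
Moreover, for every $K\ge0$ and $0\le\delta\le K\cM_*$,
\begin{align}
\Pr\big(S_\delta\le(640+2K)\cM_*\big)&\ge\max\big\{1-e^{-n\cM_*},\,15/16\big\},\label{Eq:upper}\\
\Pr\big(\cM_*/16\le S_\delta\le(640+2K)\cM_*\big)&\ge1-2e^{-n\cM_*/64}.\label{Eq:both}
\end{align}
In particular, the event in \eqref{Eq:both} has probability at least $0.9$ whenever $n\cM_*\ge192$.
\end{theorem}

Thus a suboptimal rate of ERM can only come from its bias. The next proposition shows that the last sentence of the theorem needs a lower bound on $n\cM_*$, however the constants in the event are chosen.

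\begin{proposition}\label{P:example}
For every $K\ge0$ and $\eta\in(0,1)$ there is a model satisfying Assumptions \ref{A:convex}--\ref{A:normal} in which $\cM_*>0$ and
\[
\Pr(S_\delta\le\eta\,\cM_*)\ge1-\eta\qquad\text{for all }0\le\delta\le K\cM_*.
\]
\end{proposition}

Our proof bounds the average risk under an explicit prior, and this also leads to admissibility.

\begin{theorem}[Chatterjee's theorem with constant $6$]\label{T:adm}
Let Assumptions \ref{A:convex}--\ref{A:normal} hold. For every estimator $\psi$ there is $\ft\in\cF$ such that
\[
\E\|\erm-\ft\|_n^2\le6\,\E\|\psi(Y)-\ft\|_n^2 .
\]
\end{theorem}

\subsubsection*{Concluding Remarks}

\begin{remark}
The factor $2$ in \eqref{Eq:var} is optimal. Take $\cF=\{f:\|f\|_n\le1\}$ and $\ft=0$. Then $V(\erm)=\E\min\{\|\xi\|_n^2,1\}\to1$ as $n\to\infty$. On the other hand, the estimator $Y/2$ has mean squared error $(\|f\|_n^2+1)/4$ at $f$, so $\cM(\cF)\le1/2$.
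\end{remark}

\begin{remark}
The only property of ERM used in the proof of \eqref{Eq:var} is that it is a $1$-Lipschitz function of the noise with values in $\cF$. Hence \eqref{Eq:var} holds for every such estimator, with $\cH_*$ defined by its own mean and variance.
\end{remark}

\section{Discussion}\label{S:D}

\paragraph{The two statements} Theorem 1 of \citet{KPR} first asserts that $V(\erm)\asymp\cM_*$ and $\sup_{\ft}V(\erm)\lesssim\cM(\cF)$. This is \eqref{Eq:var}, with the same assumptions and the same set $\cH_*$. It then asserts, for $\delta\lesssim\cM_*$, that $S_\delta\asymp\cM_*$ with probability at least $\max\{1-2e^{-cn\cM_*},0.9\}$. The upper bound on $S_\delta$, which is the stability property proved in that paper, holds with this probability by \eqref{Eq:upper}. By \eqref{Eq:both}, the two-sided bound always holds with the exponential probability, and it holds with probability $0.9$ once $n\cM_*\ge192$. All that remains is the lower bound with probability $0.9$ for $n\cM_*<192$, and Proposition~\ref{P:example} refutes it.

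\paragraph{The two proofs} The original proof of $V(\erm)\lesssim\cM_*$ has two cases. When $nV(\erm)$ is bounded, it invokes the two-point testing bound. Otherwise it argues by contradiction, combining a net, the pigeonhole principle and Gaussian concentration to show that $\cH_*$ has large entropy. It then converts entropy into risk by citing \citet{Ney}, whose lower bound rests on Fano's inequality. The proof below replaces all of these tools by one application of Bessel's inequality and the Gaussian Poincar\'e inequality, and it quotes no statistical lower bound. Gaussian concentration enters only for the exponential probabilities in \eqref{Eq:upper}--\eqref{Eq:both}. Our derivation of \eqref{Eq:upper} from \eqref{Eq:var} follows the original one.

\section{Proof sketch}\label{S:SP}

Suppose that an estimator $\psi$ satisfies $R_\psi\le\rho^2$ on $\cF$, and let $m(u)=\E\psi(u+\xi)$. By the Cram\'er--Rao inequality, $|m(u)-u|\le\rho$ and $\|Dm(u)\|_{\HS}\le\rho$ on $\cF$. Now evaluate $m$ at the random point $\erm\in\cF$. The first bound puts $\erm$ within distance $\rho$ of $m(\erm)$. Since $\erm$ is a $1$-Lipschitz function of $\xi$, the second bound and the Poincar\'e inequality give $\sd(m(\erm))\le\rho$. Therefore $\sd(\erm)\le2\rho$, which already proves $V(\erm)\le4\cM(\cF)$.

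To pass from $\cF$ to $\cH_*$, we first shrink $\erm$ radially into $\cH_*$. The $L^2$ cost of this step is at most $\min\{\sd(\erm),1\}$. The same two bounds on $m$, applied along a segment in $\cH_*$, show that the cost is at most $3\rho$.

\section{Proofs}\label{S:P}

\paragraph{Preliminaries} We use three textbook facts.

First, $\langle y-P(y),f-P(y)\rangle\le0$ for all $y\in\R^n$ and $f\in\cF$. Consequently $P$ is $1$-Lipschitz, and
\begin{equation}\label{Eq:pyth}
|f-P(y)|^2\le|y-f|^2-|y-P(y)|^2 .
\end{equation}

Second, the Gaussian Poincar\'e inequality \citep[\S4.1]{BGL}, summed over coordinates: if $\Phi:\R^n\to\R^k$ is locally Lipschitz and $\Phi(\xi)\in L^2$, then
\begin{equation}\label{Eq:poincare}
\sd(\Phi(\xi))^2\le\E\|D\Phi(\xi)\|_{\HS}^2 .
\end{equation}

Third, and only in \S\ref{ss:stab}, Gaussian concentration \citep[Theorem 5.6]{BLM}: if $\Phi:\R^n\to\R$ is $1$-Lipschitz and $t\ge0$, then $\Pr(\Phi(\xi)-\E\Phi(\xi)>t)\le e^{-t^2/2}$.

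\subsection{Proof of Theorem \ref{T:main}: the variance}\label{ss:var}

\begin{lemma}\label{L:main}
Let $\psi$ be an estimator whose risk is finite at some point, and let $m(u):=\E\psi(u+\xi)$.
\begin{enumerate}
\item[(a)] The map $m$ is smooth, and $|m(u)-u|^2+\|Dm(u)\|_{\HS}^2\le R_\psi(u)$ for every $u\in\R^n$.
\item[(b)] If $U=T(\xi)$ for a $1$-Lipschitz map $T:\R^n\to\R^n$, then $\sd(U)^2\le2\,\E R_\psi(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $R_\psi(u_0)<\infty$. We have $m(u)=\E[\psi(u_0+\xi)\,e^{\langle\xi,u-u_0\rangle-|u-u_0|^2/2}]$. The first factor is in $L^2$, and each $u$-derivative of the second is bounded by $Ce^{C|\xi|}$, locally uniformly in $u$. So we may differentiate under the expectation, which gives $\partial_jm(u)=\E[\psi(u+\xi)\,\xi_j]$. Hence $m(u)-u,\ \partial_1m(u),\dots,\partial_nm(u)$ are the coefficients of $\psi(u+\xi)-u$ with respect to the orthonormal system $1,\xi_1,\dots,\xi_n$. The claim is now Bessel's inequality.

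(b) We may assume that $\E R_\psi(U)<\infty$, so that $m(U)\in L^2$ by (a). Almost everywhere, $DT$ exists and has operator norm at most $1$. The chain rule and \eqref{Eq:poincare} therefore give $\sd(m(U))^2\le\E\|Dm(U)\|_{\HS}^2$. Using (a),
\[
\sd(U)^2\le2\sd(U-m(U))^2+2\sd(m(U))^2\le2\,\E\big[|U-m(U)|^2+\|Dm(U)\|_{\HS}^2\big]\le2\,\E R_\psi(U).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{Eq:var}]
Write $W:=\erm=P(\ft+\xi)$ and $\sigma:=\sd(W)$, so that $\sigma^2=nV(\erm)$. Lemma~\ref{L:main}(b) with $U=W$ gives $\sigma^2\le2\sup_{\cF}R_\psi$ for every $\psi$, that is, $V(\erm)\le2\cM(\cF)$.

Since $\cF$ is closed and convex, it contains $\E W$. Translate so that $\E W=0$; then $\cH_*=\{f\in\cF:|f|\le2\sigma\}$. The estimator $\psi\equiv0$ shows that $\cM_*\le4V(\erm)$.

For the remaining inequality, take any $\psi$ with $\rho^2:=\sup_{\cH_*}R_\psi<\infty$. Let $s:=\sd(|W|)$ be the standard deviation of the \emph{norm} of $W$. Then $s\le\sigma$, and $s\le1$ by \eqref{Eq:poincare}.

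Let $U$ be the projection of $W$ onto the ball $\{u:|u|\le2\sigma\}$. It is a $1$-Lipschitz function of $\xi$, and it lies on the segment $[0,W]\subset\cF$, hence in $\cH_*$. As $\E|W|\le\sigma$, we have $|W-U|=(|W|-2\sigma)_+\le\big||W|-\E|W|\big|$. By Lemma~\ref{L:main}(b),
\[
\sigma\le\sd(U)+\|W-U\|_{L^2}\le\sqrt2\,\rho+s .
\]
Some value of $W$ has norm at least $\sigma\ge s$, so $\cH_*$ contains a segment $[0,h]$ with $|h|=s$. By Lemma~\ref{L:main}(a), on this segment $m$ is $\rho$-Lipschitz and moves each point by at most $\rho$. Thus
\[
s=|h|\le|h-m(h)|+|m(h)-m(0)|+|m(0)|\le\rho+\rho s+\rho\le3\rho .
\]
It follows that $\sigma^2\le(3+\sqrt2)^2\rho^2\le20\rho^2$. Taking the infimum over $\psi$ gives $V(\erm)\le20\cM_*$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}: stability}\label{ss:stab}

We keep the notation above, including $\E W=0$, and recall that $n\cM_*/4\le\sigma^2\le20\,n\cM_*$. By \eqref{Eq:pyth}, every $f\in\cO_\delta$ satisfies $|f-W|^2\le n\delta$. Since also $W\in\cO_\delta$,
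\[
|W|^2\le nS_\delta\le2|W|^2+2n\delta .
\]
So $|W|\le4\sigma$ implies $S_\delta\le(640+2K)\cM_*$, and $|W|\ge\sigma/2$ implies $S_\delta\ge\cM_*/16$.

Markov's inequality for $|W|^2$ and Gaussian concentration for $|W|$, whose mean is at most $\sigma$, give
\[
\Pr(|W|>4\sigma)\le\min\{1/16,\ e^{-9\sigma^2/2}\}\le\min\{1/16,\ e^{-n\cM_*}\}.
\]
This proves \eqref{Eq:upper}. For \eqref{Eq:both} we may assume that $\sigma\ge2$, since otherwise $n\cM_*\le16$ and the right-hand side is negative. Then $(\E|W|)^2=\sigma^2-s^2\ge3\sigma^2/4$, and concentration for $-|W|$ gives
\[
\Pr(|W|<\sigma/2)\le e^{-(\sqrt3-1)^2\sigma^2/8}\le e^{-\sigma^2/16}\le e^{-n\cM_*/64}.
\]
A union bound yields \eqref{Eq:both}. The last sentence of the theorem follows from $2e^{-3}<0.1$. \qed

\section{Loose Ends}\label{S:L}

\subsection{Proof of Proposition \ref{P:example}}

We use a thin double cone whose tips are rarely selected by ERM. Pointed sets of this kind appear in the study of reverse H\"older inequalities for projections by \citet{Pat}.

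Fix $a>0$. For an integer $d\ge a^2$, set $n=d+1$, $r=a/\sqrt d$, $\ft=0$ and
\[
\cF=\{(t,x)\in\R\times\R^d:\ |x|\le r(1-|t|)\}.
\]
This set is symmetric and lies in the Euclidean unit ball, so $\E\erm=0$ and $\sigma^2:=nV(\erm)\le1$. Write $\xi=(g,G)\in\R\times\R^d$ and $A=r|G|$; then $A\to a$ in probability as $d\to\infty$. ERM minimizes over $\cF$ the shifted loss
\[
L(t,x):=t^2-2gt+|x|^2-2\langle G,x\rangle+2A .
\]
Since $\langle G,x\rangle\le A(1-|t|)$ on $\cF$, we have
\begin{equation}\label{Eq:L}
L(t,x)\ge2(A-|g|)\,|t|\ \text{ on }\cF,\qquad L(1,0)=1-2(g-A),\qquad L(0,rG/|G|)=r^2 .
\end{equation}

On the event $g\ge A+1$, the first two relations show that the minimizer $(t,x)$ satisfies $2(g-A)(1-|t|)\le1$, and hence $|t|\ge1/2$. Therefore $\sigma^2\ge\frac14\Pr(g\ge A+1)$, which is positive and tends to $\frac14\Pr(g\ge a+1)>0$. Consequently $\cM_*>0$ by \eqref{Eq:var}, and $r/\sigma\to0$ as $d\to\infty$.

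Now let $\delta\le K\cM_*$, so that $n\delta\le4K\sigma^2\le4K\sigma$. On the event $A-|g|\ge a/2$, the first and third relations in \eqref{Eq:L} show that every $f=(t,x)\in\cO_\delta$ satisfies $a|t|\le r^2+4K\sigma$. For all large $d$ this gives $|f|\le|t|+r\le(4K+1)\sigma/a$, and so, by \eqref{Eq:var},
\[
S_\delta\le20\,(4K+1)^2a^{-2}\,\cM_* .
\]
The probability of this event tends to $\Pr(|g|\le a/2)$. It remains to choose $a$ with $20(4K+1)^2a^{-2}\le\eta$ and $\Pr(|g|\le a/2)>1-\eta$, and then to take $d$ large. \qed

\subsection{Proof of Theorem \ref{T:adm}}

For $\theta\in\cF$ write $W=P(\theta+\xi)$, $b=|\E W-\theta|$ and $\tau=\|W-\theta\|_{L^2}$.

\paragraph{Step I: there is $\theta\in\cF$ with $b^2\le\tau^2/10$.} The map $F(\theta)=\E P(\theta+\xi)$ is $1$-Lipschitz and sends $\cF$ into itself. If $\cF$ is bounded, Brouwer's theorem gives a point with $b=0$, as in \citet{KPR}.

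If $\cF$ is unbounded, there is a unit vector $v$ with $\cF+v\subset\cF$. The projection inequality with $f=W+v$ gives $\langle W-\theta,v\rangle\ge\langle\xi,v\rangle$, so $\tau^2\ge\E\langle\xi,v\rangle_+^2=1/2$ for every $\theta$. Translate so that $0\in\cF$, and let $\epsilon=1/(10n)$. The map $F/(1+\epsilon)$ is a strict contraction of $\cF$, so $F(\theta)=(1+\epsilon)\theta$ for some $\theta\in\cF$. Since $|P(y)|\le|y|$,
\[
(1+\epsilon)^2|\theta|^2\le\E|\theta+\xi|^2=|\theta|^2+n .
\]
Hence $b^2=\epsilon^2|\theta|^2\le\epsilon n/2=1/20\le\tau^2/10$.

\paragraph{Step II: comparison of average risks.} Translate so that this $\theta$ is $0$. Let $\xi'$ be an independent copy of $\xi$, and let $W'=P(\xi')$. Adding the projection inequalities at $y$ and $y'$ gives $|P(y)-P(y')|^2\le\langle P(y)-P(y'),y-y'\rangle$, or equivalently
\[
\big|P(y)-P(y')-\tfrac12(y-y')\big|\le\tfrac12|y-y'| .
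\]
Taking $y=W+\xi'$ and $y'=\xi'$, we get $|P(W+\xi')-W|\le|W'-W/2|+|W|/2$. By independence, $\E|W'-W/2|^2=\frac54\tau^2-b^2$. Thus
\[
\E R_P(W)=\E|P(W+\xi')-W|^2\le\Big(\frac{\sqrt5+1}{2}\Big)^2\tau^2\le2.7\,\tau^2 .
\]
We may assume that $R_\psi$ is finite on $\cF$, as otherwise there is nothing to prove. Lemma~\ref{L:main}(b) then gives $\E R_\psi(W)\ge(\tau^2-b^2)/2\ge0.45\,\tau^2$. So $\E R_P(W)$ is finite and at most $6\,\E R_\psi(W)$, and some value $\ft\in\cF$ of $W$ satisfies $R_P(\ft)\le6R_\psi(\ft)$. \qed

\end{document}
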